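# Supersolid phases with arbitrarily large unit cells for Rydberg-excited bosons on a triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field calculations predict several supersolids for lattice bosons that are laser-coupled to a Rydberg state. Here we prove that the exact ground state of this model on a triangular lattice has infinitely many supersolid phases. For every integer $N=a^2+ab+b^2\ge3$ we find an open region of parameters in which the excitations form a triangular crystal with $N$ sites per unit cell, while a finite fraction of the atoms is condensed. The bounds are uniform in the system size. The full van der Waals interaction and all quantum fluctuations are retained. The classical part of the argument uses the recently proved universal optimality of the triangular lattice.

## I. Introduction

In a supersolid, crystalline order coexists with a Bose-Einstein condensate [1]. For lattice bosons the evidence for such phases is mainly numerical, a prominent example being the quantum Monte Carlo studies of hard-core bosons on a triangular lattice [2].

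Excitation to Rydberg states provides a tunable $1/r^6$ repulsion. Itinerant bosons with this interaction were studied within bosonic dynamical mean-field theory (B-DMFT) on a square lattice [3]. Panas, Barbier, Geißler and Hofstetter [4] treated the triangular lattice and found supersolids with 3, 4, 7, 9 and 12 sites per unit cell. They decoupled the long-range interaction in the Hartree approximation and compared a preselected list of unit cells. The role of non-local fluctuations was left open. Later numerical work has addressed Rydberg $p$ states [5] and tweezer arrays [6].

Rigorous results concern the two orders separately. Quantum Pirogov-Sinai theory [7] establishes crystalline order in gapped phases. Yin and Lucas [8] extended the Peierls argument to gapless magnets with an Ising-type symmetry. Condensation has been proved by reflection positivity at half filling [9], and recently for the dilute three-dimensional hard-sphere gas [10]. None of these results covers the Rydberg model. It is two-dimensional, has a power-law interaction, and its competing crystals need not be related by any symmetry.

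In this work we prove that both orders are present in the ground state, for every triangular superlattice. Sec. II defines the model and outlines the method. Sec. III states the result and compares it with Ref. [4]. Sec. IV concludes. The proofs are given in Apps. A–D.

## II. System and method

### A. Model

Let $\mathbb T=\mathbb Z\mathbf e_1+\mathbb Z\mathbf e_2$ be the triangular lattice with unit spacing, and let $\Lambda=\mathbb T/L\mathbb T$. As in Ref. [4], excited atoms are immobile and obey a hard-core constraint ($\eta=0$ and $\lambda=\tilde\lambda=\infty$ in the notation used there).

A site therefore holds either $n\ge0$ ground state atoms, $|n\rangle$, or one excited atom, $|e\rangle$. We write $n_x$ and $m_x\in\{0,1\}$ for the two occupations. The operators $a_x,a_x^\dagger$ act as usual on $|n\rangle$ and annihilate $|e\rangle$.

The Hamiltonian is $H=V\mathcal E(m)+K$, with

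$$
\mathcal E(m)=\frac12\sum_{x\in\Lambda}\ \sum_{r\in\mathbb T\setminus0}\frac{m_xm_{x+r}}{|r|^6}-h\sum_xm_x+\text{const},\qquad h=\frac{\mu+\Delta}{V},\tag{1}
$$

$$
K=-J\sum_{\langle xy\rangle}T_{xy}+\sum_x\Big[u(n_x)-\frac\Omega2\sigma_x\Big].\tag{2}
$$

Here $T_{xy}=a_x^\dagger a_y+a_y^\dagger a_x$, $u(n)=\frac U2n(n-1)-\mu n$, and $\sigma_x=|e\rangle\langle1|+|1\rangle\langle e|$. The sign of the Rabi term has been absorbed into $|e\rangle$.

We take $U,V,\Omega>0$ and $J\ge0$. The chemical potential $\mu$ and the detuning $\Delta$ are real, and $E_0$ is the grand canonical ground state energy. The energy scale of $K$ is

$$
Q=\Omega+(J+U+|\mu|)^2/U .\tag{3}
$$

Fix $N=a^2+ab+b^2\ge3$ with integers $a,b$, so that $N=3,4,7,9,12,13,\dots$ A *crystal* is a translate of a triangular sublattice of $\mathbb T$ with spacing $\sqrt N$. We identify it with its indicator function $\chi$.

Regarding $\mathbb T$ as the Eisenstein integers, the sublattice is $\alpha\mathbb T$ with $\alpha\bar\alpha=N$. Hence there are finitely many crystals, all periodic under $N\mathbb T$. We divide $\Lambda$ into $N\times N$ rhombi, called *tiles*. A crystal is determined by its values on one tile. The constant in Eq. (1) is chosen so that $\mathcal E(\chi)=0$.

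### B. Method

#### 1. Classical limit

We first show that $\mathcal E(m)$ is bounded below by a multiple of the number of crystal defects when $h$ is close to

$$
h_N=\frac{2\zeta}{N^3},\qquad\zeta=\sum_{r\in\mathbb T\setminus0}|r|^{-6}\approx6.376 .\tag{4}
$$

The input is the following theorem, conjectured by Cohn and Kumar [11] and proved with computer assistance in the preprint [12] (Theorem 1.1 there).

*For every $t>0$, the triangular lattice minimizes the energy per particle of the pair potential $e^{-t|r|^2}$ among all periodic planar configurations of the same density.*

This theorem does not give the cost of a defect. We obtain that cost by writing $|r|^{-6}$ as a mixture of Gaussians. The narrow Gaussians act on the lattice as hard discs, for which a defect bound follows from Voronoi areas, as in Ref. [13]. The details are in App. A.

#### 2. Quantum fluctuations

A condensate is gapless, so we cannot expand around a gapped state. Instead we compare the energy cost of a domain wall with the cost of measuring where it is. This requires a lower bound on the energy of an arbitrary domain. We prove one by assembling a trial state from random translates of the domain (Apps. B and C).

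To prove condensation we insert the world line of one extra atom along a random route that avoids the excitations. A second moment estimate shows that only encounters between two such routes carry a cost (App. D).

Averaging over routes that rarely meet goes back to Refs. [14,15]. Its use for Bose condensation, with detours around bad regions, appears in Ref. [10]. Here the route runs through imaginary time, which supplies the third dimension that the method needs.

## III. Results

### A. Phase diagram

**Theorem.** *There are absolute constants $c_0,C_0>0$, and for each $N$ constants $\varepsilon_N,C_N>0$ and a multiple $R$ of $N$, with the following property. Suppose that*

$$
\Big|\frac{\mu+\Delta}{V}-\frac{2\zeta}{N^3}\Big|\le\varepsilon_N,\qquad Q\le\varepsilon_NV .\tag{5}
$$

*Then the following statements hold in every ground state, for all sufficiently large multiples $L$ of $R$.*

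*(i) For any two tiles, the measured excitations agree on both with one and the same crystal with probability at least $1-C_N\Omega/V$.*

*(ii) If in addition $J\ge C_0\max(U,\Omega,|\mu|)$, then*

$$
\frac1{|\Lambda|^2}\sum_{x,y}\langle a_x^\dagger a_y\rangle\ge c_0\frac JU .\tag{6}
$$

Statement (i) is crystalline long-range order. Let $\chi$ be the crystal seen on the tile at the origin. Then $m_x\ne\chi(x)$ has probability at most $C_N\Omega/V$ for every $x$, however distant. For every momentum $\mathbf k$ of the torus it follows that

$$
\frac1{|\Lambda|^2}\Big\langle\Big|\sum_xe^{i\mathbf k\cdot x}m_x\Big|^2\Big\rangle=\frac1{N^2}\,\mathrm{Prob}(\mathbf k\text{ is a reciprocal vector of }\chi)+O(C_N\Omega/V).\tag{7}
$$

After decreasing $\varepsilon_N$ if necessary, there are Bragg peaks at nonzero momenta. The density of excitations is $1/N+O(C_N\Omega/V)$, so different $N$ give different phases.

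Statement (ii) is off-diagonal long-range order. In this regime App. B gives $\langle n_x^2\rangle\le C(J/U)^2$. The condensate fraction is therefore bounded below by an absolute constant.

The supersolid region has nonempty interior for every $N$. One may choose $U$, $\Omega$ and $\mu$ freely, then take $J$ large, then $V$ large, and finally $\Delta$ near $Vh_N-\mu$. For sufficiently large $V$, a sweep of the detuning alone passes through any prescribed finite number of distinct supersolids. The centers of the regions (5) obey

$$
N=\Big(\frac{2\zeta V}{\mu+\Delta}\Big)^{1/3}.\tag{8}
$$

Statement (i) also holds for all smaller $J$, down to $J=0$, where $\langle a^\dagger_xa_y\rangle=0$ for $x\neq y$. Increasing the hopping thus turns the density wave $\mathrm{DW}_N$ into the supersolid $\mathrm{SS}_N$ without melting the crystal.

### B. Comparison with B-DMFT

Ref. [4] interpreted the phases $\mathrm{SS}_7$, $\mathrm{SS}_9$ and $\mathrm{SS}_{12}$ as frozen excitations with a condensate on the sites between them. The theorem confirms that such phases exist in the exact model. Indeed, by the Cauchy-Schwarz inequality, the mean number of ground state atoms on the sites of $\chi$ is at most $C(J/U)(C_N\Omega/V)^{1/2}$ per site.

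The sequence of these phases is infinite, and no list of candidate structures is assumed. Equation (8) has the exponent $1/3$ that was obtained heuristically in Ref. [4] near the vacuum boundary at $J=0$. Here it holds at large detuning, with an exact prefactor, inside the supersolid regime.

The theorem does not reproduce the whole numerical phase diagram. It allows the values $U=0.1\Omega$ and $\mu=-0.25\Omega$ of Ref. [4], but it requires large filling $J/U$ and large $V$, and we have not optimized the constants. It does not locate the phase boundaries. For $N=3,4$ it gives phases with frozen excitations, which differ from the weakly excited $\mathrm{SS}_3$ and $\mathrm{SS}_4$ of Ref. [4]. When inequivalent sublattices have the same $N$, as for $N=49$, it does not say which one is selected.

## IV. Conclusions

We have proved that Rydberg-excited bosons on a triangular lattice have a supersolid ground state for every triangular superlattice of excitations. Neither order relies on a mean-field decoupling or on a truncation of the interaction. Open questions include the weakly excited supersolids, the regime of low filling, and the effect of dissipation.

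## Appendix A: Energy of defects in the classical limit

Constants in this appendix may depend on $N$. Call $x$ a *defect* if $m$ agrees with no crystal on $x+\{i\mathbf e_1+j\mathbf e_2:|i|,|j|\le N\}$. On a connected set without defects, $m$ is a single crystal. Let $D(m)$ be the number of defects in $\Lambda$. We prove that there is a $\kappa>0$ such that, for small $\varepsilon_N$,

$$
\mathcal E(m)\ge\kappa D(m)\qquad\text{if }|h-h_N|\le\varepsilon_N .\tag{A1}
$$

**Upper bounds.** Put $\delta M=\sum_xm_x-|\Lambda|/N$. For a radial potential $\psi$, let $E_\psi$ be $\frac12\sum_{x,r\ne0}\psi(r)m_xm_{x+r}$ minus its value on a crystal. That value is the same for all crystals. Then

$$
|\delta M|\le CD,\qquad|E_\psi|\le CD\sum_r|r|^2|\psi(r)| .\tag{A2}
$$

To see this, assign to each tile the crystal seen at its corner, or any crystal if the corner is a defect. The sum of $m_xm_{x+r}$ over the tile has the value for that crystal unless a defect lies within distance $C|r|$. This exception concerns at most $C|r|^2D$ tiles. The bound on $\delta M$ follows in the same way.

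**Hard discs.** Let $P(m)$ count the pairs of excitations with $|r|^2<N$. We claim that

$$
-\delta M+C_1P\ge\kappa_1D\tag{A3}
$$

for some $C_1,\kappa_1>0$.

Suppose first that $P=0$ and that no excitation can be added without making $P>0$. The Voronoi cells of the excitations then have bounded diameter, and hence finitely many possible shapes. Each has area at least $\sqrt3N/2$, with equality only for the regular hexagon circumscribed about a disc of diameter $\sqrt N$ [16]. Every other cell exceeds this area by a fixed amount.

The areas add up to $\sqrt3|\Lambda|/2$, so $-\delta M$ is at least a constant times the number of irregular cells. Every defect lies within a bounded distance of an irregular cell. This proves (A3) in the present case.

A general configuration is brought to this form by deleting at most $P$ excitations and then adding some. Each operation changes $D$ by at most $C$, and each addition lowers $-\delta M$ by one. This gives (A3) after decreasing $\kappa_1$.

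**Gaussians.** Let $\psi_t(r)=e^{-t|r|^2}$. By the theorem quoted in Sec. II B, a configuration with $\nu$ excitations per site has Gaussian energy per site at least

$$
F_t(\nu)=\frac\nu2\sum_{r\ne0}e^{-t|r|^2/\nu}.
$$

Crystals attain this bound at $\nu=1/N$. Each term of $F_t$ is convex in $\nu$. Therefore

$$
G_t:=E_{\psi_t}-F_t'\,\delta M\ge0,\qquad F'_t:=F_t'(1/N)=\frac12\sum_{r\ne0}(1+tN|r|^2)e^{-tN|r|^2}.
$$

As $t\to\infty$, $F_t'\sim3tNe^{-tN}$. Since $|r|^2$ is an integer, pairs with $|r|^2<N$ contribute at least $e^{-t(N-1)}P$ to $E_{\psi_t}$. By (A2), the remaining part has modulus at most $Ce^{-tN}D$. Thus (A3) gives $G_t\ge\frac12\kappa_1F_t'D$ for all $t\ge t_0(N)$.

Finally, $\int_0^\infty\frac{t^2}2\psi_t\,dt=|r|^{-6}$ and $\int_0^\infty\frac{t^2}2F_t'\,dt=h_N$. At $h=h_N$ we obtain $\mathcal E=\int_0^\infty\frac{t^2}{2}G_t\,dt\ge2\kappa D$ for some $\kappa>0$. The first bound in (A2) extends this to (A1).

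## Appendix B: Local bound on the occupation

For $A\subset\Lambda$, let $K_A$ contain the terms of $K$ supported in $A$. Put $H_A=V\mathcal E(m)+K_A$, with $n_x=0$ outside $A$. The variables $m_x$ outside $A$ are retained and are conserved. Let $E(A)$ be the lowest eigenvalue of $H_A$. Thus $E(\Lambda)=E_0$, and $E(\emptyset)=0$ by (A1).

For every set $S$ of sites we have, with an absolute constant $C$,

$$
H_A-E(A)\ge\sum_{x\in S}\Big(\frac U4n_x^2-CQ\Big).\tag{B1}
$$

To prove this, take any state. Measure all occupations within graph distance $r$ of $S$, and remove the ground state atoms there. The terms of $K_A$ that touch this region now have zero expectation, and all other expectations are unchanged. The new energy is at least $E(A)$. Hence $H_A-E(A)$ is bounded below by the sum of the terms that touch the region.

Average this inequality over $r\ge0$ with weights $2^{-r-1}$, and use $T_{xy}\le n_x+n_y$. With $w_x=2^{-\mathrm{dist}(x,S)}$ we obtain

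$$
H_A-E(A)\ge\sum_xw_x\big[u(n_x)-12Jn_x-\Omega/2\big].
$$

The bracket is at least $Un_x^2/4-CQ$, and $\sum_xw_x\le C|S|$. This proves (B1).

Since $6Jn\le Un^2/4+36Q$, we also have

$$
6J\sum_{x\in S}n_x\le H_A-E(A)+CQ|S| .\tag{B2}
$$

## Appendix C: Crystalline order

### 1. Contours

Divide $\Lambda$ into $R\times R$ *blocks*. They form an $M\times M$ torus, $M=L/R$, on which we use the maximum norm. Blocks at distance one are adjacent.

A block is *correct* if $m$ agrees with a single crystal on it and on its eight neighbors. Adjacent correct blocks have the same crystal. A *contour* $\Gamma$ is a connected component of the incorrect blocks. Its size is $l(\Gamma)=1+\operatorname{diam}\Gamma$.

Fix a block $X_0$ and an integer $k\ge0$. Call $\Gamma$ *$k$-large* if

$$
l(\Gamma)\ge\mathrm{dist}(\Gamma,X_0)/b_k,\qquad b_k=8\cdot4^k,
$$

and small otherwise. Let $W_k$ be the union of the $k$-large contours, and $|W_k|$ its number of blocks. We call $X_0$ *clear* if $W_0=\emptyset$.

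A small contour has size below $M/16$, so it has an interior, and this does not contain $X_0$. Any contour in that interior is smaller and farther from $X_0$, and so is small too. The exterior boundary of a small contour is connected [17] and consists of correct blocks.

Consider two correct blocks that lie in the same component of the complement of $W_k$, and in the interior of no small contour. A path between them can be rerouted along these exterior boundaries, so they have the same crystal. This has two consequences.

- Two clear blocks are correct and have the same crystal.
- If $W=W_k\ne\emptyset$, each component of its complement is labeled by one crystal, which is seen on all its blocks adjacent to $W$.

Let $\Lambda_\chi$ be the union of the components labeled $\chi$. Let $m^\chi$ equal $m$ on $\Lambda_\chi$ and $\chi$ elsewhere. For sufficiently large $R$,

$$
\mathcal E(m)\ge\sum_\chi\mathcal E(m^\chi)+\frac\kappa{20}|W| .\tag{C1}
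$$

To prove this, let $m^W$ equal $m$ on $W$ and $\chi$ on each $\Lambda_\chi$. Every block of $W$ is still incorrect in $m^W$, so there is a defect in it or in an adjacent block. Hence $\mathcal E(m^W)\ge\kappa|W|/9$.

Put $s^\chi=m^\chi-\chi$, and let $v$ be the periodized interaction matrix. Since $\mathcal E$ is quadratic,

$$
\mathcal E(m)-\mathcal E(m^W)-\sum_\chi\mathcal E(m^\chi)=\sum_\chi\big(s^\chi,v(m^W-\chi)\big)+\frac12\sum_{\chi\ne\chi'}\big(s^\chi,vs^{\chi'}\big).
$$

Only pairs with $x\in\operatorname{supp}s^\chi$ and $x+r\notin\Lambda_\chi$ contribute. A shortest path between them meets $W$. Moreover $|r|\ge R/2$, because $s^\chi$ vanishes on blocks adjacent to $W$. For given $r$ there are at most $CR|r||W|$ such sites $x$, with $C$ absolute.

The right side therefore has modulus at most $CR|W|\sum_{|r|\ge R/2}|r|^{-5}\le C'R^{-2}|W|$. This proves (C1). We now fix $R$ and allow the constants of this appendix to depend on $N$ and $R$.

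### 2. Measuring the contours

From now on $A$ is a union of blocks, with $|A|$ sites. Let $|\partial A|$ count the adjacent pairs of blocks with exactly one member in $A$. Put $f=E_0/|\Lambda|\le0$. In the next subsection we prove that

$$
E(A)\ge f|A|-\gamma|\partial A|\tag{C2}
$$

for all $A$, with $\gamma$ a constant multiple of $Q$. The proof is an induction based on the following lemma.

**Lemma 1.** *Let $Q/V$ and $\gamma/V$ be sufficiently small. Suppose that (C2) holds for all proper subsets of $A$, and that $E(A)\le f|A|-\gamma|\partial A|$. Then, in every ground state of $H_A$, each block is clear with probability at least $1-C\Omega/V$. The constant $C$ does not depend on $\gamma$.*

*Proof.* Measure $W=W_k$, together with the values of $m$ on $W$ and on the adjacent blocks. Call the outcome $\pi$. If $W\ne\emptyset$, it determines the sets $\Lambda_\chi$.

Split $K_A$ into the operators $K_{A\cap\Lambda_\chi}$ and the terms that touch $W$. The latter are at least $-CQ|W|-6J\sum_{x\in S}n_x$, where $S$ consists of $W$ and the adjacent blocks. Also, $V\mathcal E(m^\chi)+K_{A\cap\Lambda_\chi}\ge E(A\cap\Lambda_\chi)$.

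If one of the sets $A\cap\Lambda_\chi$ equals $A$, these lower bounds add up to $E(A)$. Otherwise the hypotheses give

$$
\sum_\chi E(A\cap\Lambda_\chi)\ge f|A|-\gamma\big(|\partial A|+8|W|\big)\ge E(A)-8\gamma|W| .
$$

Combining this with (C1) and (B2), the state after the measurement satisfies

$$
2\big(\langle H_A\rangle_\pi-E(A)\big)\ge\Big(\frac{\kappa V}{20}-CQ-8\gamma\Big)|W|\ge\frac{\kappa V}{40}|W| .\tag{C3}
$$

The bound is trivial for $W=\emptyset$.

The measurement affects only those matrix elements of the Rabi terms that connect different outcomes. By $2|ab|\le|a|^2+|b|^2$, it raises the mean energy by at most $\Omega/2$ times the expected number of sites $x$ at which flipping $m_x$ changes $\pi$.

Let such a site lie in a block $Y$ with $d=\mathrm{dist}(Y,X_0)\ge20b_k$. The flip changes correctness only within distance one of $Y$. So either before or after the flip there is a $k$-large contour within distance two of $Y$. Its size obeys $l\ge(d-1)/(b_k+1)\ge0.87d/b_k$.

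This contour contains a path from distance at least $(l-1)/2$ to distance two from $Y$, stopped on first arrival. The blocks of the path are incorrect both before and after the flip. The original configuration therefore has a contour within distance two of $Y$ whose size is at least

$$
(l-3)/2\ge(d+2)/(4b_k).
$$

That contour is $(k+1)$-large. Hence at most $C(b_k^2+|W_{k+1}|)$ sites can change $\pi$.

Averaging (C3) over the outcomes gives

$$
\langle|W_k|\rangle\le\frac{C\Omega}V\big(16^k+\langle|W_{k+1}|\rangle\big).
$$

Take $C\Omega/V\le1/32$ and iterate, using $|W_k|\le M^2$. We obtain $\langle|W_0|\rangle\le2C\Omega/V$. ∎

### 3. Energy of a domain

Suppose that (C2) fails, and let $A$ be a smallest counterexample. Then $A\ne\emptyset,\Lambda$, and Lemma 1 applies.

Choose a ground state $\Phi$ of $H_A$ with definite values of $m$ outside $A$. A block outside $A$ is clear with positive probability, so it carries a definite crystal $\chi$. Put $s=m-\chi$. By Lemma 1, $s_x\ne0$ has probability at most $\delta=C\Omega/V<1$ for every $x$. In particular $s=0$ outside $A$.

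Expand the full Hamiltonian around $\chi$ as

$$
H=\sum_xO_x+\sum_{\{x,y\}}O_{xy},\qquad O_{xy}=Vv_{xy}s_xs_y-JT_{xy}\mathbf 1_{x\sim y},
$$

where $O_x$ collects the on-site terms and $x\sim y$ denotes nearest neighbors. This decomposition is invariant under block translations. The expectations in $\Phi$ of the terms supported in $A$ add up to $E(A)$.

Take independent uniform block translations $t_1,t_2,\dots$, each with its own translated copy of $\Phi$. Assign each site to the first copy whose region $A+t_i$ covers it, as in the dead leaves model [18]. The tensor product of the corresponding reduced states, averaged over the translations, is a trial state for $H$.

Let $p=|A|/|\Lambda|$ and $d_{xy}=\mathrm{Prob}(x\in A+t,\ y\notin A+t)$. The trial expectation of $O_x$ is $1/p$ times the average over $t$ of $\langle O_x\rangle\mathbf 1_{x\in A+t}$.

For a pair, let $g_{xy}$ be the average of $\langle O_{xy}\rangle\mathbf 1_{x,y\in A+t}$. The event that both sites come from the same copy contributes $g_{xy}/(p+d_{xy})$. They come from different copies with probability $2d_{xy}/(p+d_{xy})$. In either case (B2) gives

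$$
|\langle O_{xy}\rangle|\le B_{xy}:=V\delta v_{xy}+CQ\mathbf 1_{x\sim y}.
$$

Thus $p$ times the trial expectation of $O_{xy}$ differs from $g_{xy}$ by at most $3d_{xy}B_{xy}$.

Furthermore, $d_{xy}$ is at most $|\partial A|/M^2$ times the distance between the blocks of $x$ and $y$. Since $\sum_{r\neq0}|r|^{-5}<\infty$, the variational principle gives

$$
f|A|=pE_0\le E(A)+3\sum_{\{x,y\}}d_{xy}B_{xy}\le E(A)+C'Q|\partial A| .
$$

The constant $C'$ is independent of $\gamma$. Choose $\gamma=C'Q$, and then choose $\varepsilon_N$ small enough for Lemma 1. The last inequality contradicts the choice of $A$, so (C2) holds.

Lemma 1 now applies to $A=\Lambda$. Two clear blocks have the same crystal, which proves statement (i).

## Appendix D: Condensate

All constants in this appendix are absolute. We assume only

$$
J\ge C_0\max(U,\Omega,|\mu|),\qquad V':=V-\mu-\Delta\ge C_0J .
$$

The second condition follows from Eq. (5) for small $\varepsilon_N$, since $h_N<1/2$ and $Q\ge J$. Put $\rho=J/U$, so that $Q\le10J\rho$. We use

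$$
k=\lfloor\beta\rho\rfloor,\qquad\tau=\beta'/J,\qquad n_0=\lfloor\beta'k/100\rfloor .
$$

We choose $\beta$ small, then $\beta'$ small, and finally $C_0$ large.

### 1. World lines

The off-diagonal elements of $H$ are nonpositive, and $H$ is irreducible in each sector of fixed particle number. Since the observable in Eq. (6) conserves particle number, it suffices to treat a nonnegative ground state $\Psi$ in one sector.

Expand $e^{-T(H-E_0)}$ in the unnormalized occupation basis, with site vectors $(a^\dagger)^n|0\rangle$ and $|e\rangle$. A history $\omega$ on $[0,T]$ consists of hops and Rabi flips. Its weight is

$$
w(\omega)=\prod_{\rm hops}(Jn)\prod_{\rm flips}\frac\Omega2\ \exp\Big[-\int_0^T\big(H_{\rm diag}(\omega_t)-E_0\big)dt\Big],
$$

where $n$ is the occupation of the departure site just before the hop. With $\Psi_{\rm L,R}=\Psi\prod_x(n_x!)^{\pm1/2}$, define

$$
\begin{aligned}
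dP&=\Psi_{\rm L}(\omega_T)\,w\,\Psi_{\rm R}(\omega_0)\,d\omega,\\
dP^+_{xy}&=n_y(\omega_T)\,\Psi_{\rm L}(\omega_T-\delta_y)\,w\,\Psi_{\rm R}(\omega_0-\delta_x)\,d\omega,\\
dP^-_{xy}&=\big(n_x(\omega_0)+1\big)\,\Psi_{\rm L}(\omega_T+\delta_y)\,w\,\Psi_{\rm R}(\omega_0+\delta_x)\,d\omega .
\end{aligned}
$$

Here $\delta_x$ is one ground state atom at $x$, and forbidden configurations have weight zero. The three total masses are $1$, $\langle a_ye^{-T(H-E_0)}a_x^\dagger\rangle$ and $\langle a_y^\dagger e^{-T(H-E_0)}a_x\rangle$.

Divide time into *slots* of length $\tau$. A *cell* is a site together with a slot. Its *reserve* is the value of $n_x$ at the start of the slot minus the number of hops out of $x$ during the slot. The reserve is a lower bound on $n_x$ throughout a slot without flips.

A cell at $x$ is *good* if both of the following hold.

1. Among $x$ and its six neighbors, no site flips and no two adjacent sites are both excited.
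2. If $x$ is unexcited, its reserve is at least $n_0$, and there are at least $n_0$ hops from $x$ to each unexcited neighbor.

Let $B(\omega)$ be the set of bad cells.

### 2. Bad cells are rare

**Lemma 2.** *For every set $\mathcal S$ of cells,*

$$
P(\mathcal S\subset B)\le\epsilon^{|\mathcal S|},\qquad P^-_{xy}(\mathcal S\subset B)\le C\rho\,\epsilon^{|\mathcal S|},
$$

*where $\epsilon\to0$ as $C_0\to\infty$.*

*Proof.* Call a hop *rich* if its departure site holds at least $k/16$ atoms. For an oriented bond $xy$ and a slot, consider four events:

- (a) The site $x$ flips.
- (b) Both sites are excited throughout.
- (c) There are more than $k/400$ hops from $x$ to $y$.
- (d) Both sites are unexcited throughout, and there are fewer than $n_0$ rich hops from $x$ to $y$.

Suppose that none of these occurs within distance two of a site during a slot. Then condition 1 holds. If the site is unexcited, it has an unexcited neighbor and so makes a rich hop. Its reserve is then at least $k/16-12k/400\ge n_0$. Hence the cell is good.

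From $\mathcal S$ select a fixed fraction of the cells, such that those in the same slot are far apart. Sum over the boundedly many events for each selected cell, and keep the most frequent type. It then suffices to obtain an arbitrarily small factor per event, for events of one type on bonds that are disjoint within each slot.

For this we modify $H$ in each slot, on the set $S$ of its selected bonds. If the Hermitian part of the modified operator is at least $E_0-c|S|$, its propagator over the slot, measured from $E_0$, has norm at most $e^{c\tau|S|}$. The boundary vectors contribute $1$ for $P$. For $P^-_{xy}$ they contribute $\|a_x\Psi\|\|a_y\Psi\|\le C\rho$, by (B2). We then apply Markov's inequality to the modified weights.

*(a)* Multiply $\sigma_x$ by $2/(\Omega\tau)$. The factor per event is at most $e\Omega\tau/2$.

*(b)* In any state, measure $m_x$ and $m_y$ on each selected bond, and empty $x$ if both are excited. Each removal lowers the energy by at least $V'$. The hopping expectations are unchanged, and the Rabi terms change by at most $\Omega$ per bond. Thus

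$$
H-V'\sum_Sm_xm_y\ge E_0-\Omega|S| .
$$

The factor per event is at most $e^{-(V'-\Omega)\tau}$.

*(c)* Double the amplitude for hops from $x$ to $y$. The Hermitian part decreases by at most $J(n_x+n_y)/2$ per bond. By (B2), the factor per event is at most $2^{-k/400}e^{C\beta'\rho}$. This is exponentially small in $k$ when $\beta'\ll\beta$.

*(d)* Halve the amplitude for rich hops from $x$ to $y$, and call the resulting Hermitian part $H'$. Let $\Pi$ be the projector onto both sites of a bond being unexcited. We claim that

$$
H'-E_0\ge Jk\sum_S\Big(\frac\Pi{20}-\frac1{50}\Big).\tag{D1}
$$

Given this, subtract also $Jk\Pi/20$ on each selected bond. The factor per event is then at most $2^{n_0}e^{-0.03\beta'k}\le e^{-0.02\beta'k}$, which completes the proof.

It suffices to check (D1) on a nonnegative unit vector $\Phi$. Put

$$
Z=\sqrt{(n_x+k)(n_y+k)},\qquad\nu=n_x+n_y+2k .
$$

Then $Z\ge k$ and $Z^2\ge k\nu/2$. In $H'$, the operator $T_{xy}$ is replaced by $\frac34T_{xy}+\frac14T^{\rm poor}_{xy}$, where $T^{\rm poor}_{xy}$ contains the non-rich hops from $x$ to $y$ and their adjoints. The row sums of $T_{xy}$ and $T_{xy}^{\rm poor}$ are at most $2\Pi Z$ and $\Pi Z/2$. The expectation of the combination is therefore at most $\frac{13}8\langle\Pi Z\rangle$.

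Now modify the probability distribution $\Phi^2$. On every selected bond with $\Pi=1$, add to $n_x$ and $n_y$ independent uniform integers from $\{k,\dots,2k\}$. Take the square root of the new distribution as a trial vector.

The expectation of a nonnegative off-diagonal operator in a vector $\sqrt p$ is concave in $p$. We use this in two ways.

- Conditioning on the added integers shows that no other $\langle T\rangle$ decreases, and that $\langle\sigma\rangle$ does not decrease at any other site.
- Conditioning on the initial configuration shows that on a selected bond the new $\langle T_{xy}\rangle$ is at least $2(\frac k{k+1})^2\langle\Pi Z\rangle\ge\frac{15}8\langle\Pi Z\rangle$.

On each selected bond the on-site energy rises by at most $\Pi(2Uk\nu+4|\mu|k)$, and the Rabi terms lose at most $\Omega$. The trial energy is at least $E_0$, so

$$
\langle H'\rangle-E_0\ge\sum_S\Big\langle\Pi\Big(\frac{JZ}4-2Uk\nu-4|\mu|k\Big)-\Omega\Big\rangle .
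$$

Since $\langle H'\rangle\ge\langle H\rangle$ for nonnegative vectors, (B1) also gives, with some $C_2\ge1$,

$$
\langle H'\rangle-E_0\ge\sum_S\big\langle\Pi U\nu^2/16-C_2J\rho\big\rangle .
$$

Add $\alpha=k/(100C_2\rho)\le1$ times the second inequality to the first. If $\nu\ge3200C_2\rho$, then $2Uk\nu\le\alpha U\nu^2/16$. Otherwise $2Uk\nu\le JZ/8$ for small $\beta$. For large $C_0$, the coefficient of $\Pi$ is thus at least $Jk/10$, and the constant term is at least $-Jk/50$. Dividing by $1+\alpha$ gives (D1). ∎

### 3. Random guides

Fix sites $x_0,y_0$. We use lattice coordinates and the maximum norm. The following construction is a variant of the unpredictable paths of Ref. [14].

**Lemma 3.** *There is a random sequence $g(0)=x_0,g(1),\dots,g(L)=y_0$, with steps bounded by an absolute constant, with the following property. Let $d(t)$ be the torus distance between two independent copies. For an absolute $\eta_0>0$,*

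$$
\mathbb E\exp\Big(\eta_0\sum_t2^{-d(t)}\Big)\le2 .\tag{D2}
$$

*Proof.* Represent $x_0,y_0$ in $[0,L)^2$. Let $g(t)$ be the coordinatewise integer part of

$$
x_0+\frac tL(y_0-x_0)+\sum_{j\ge0}\sum_i2^{3j/4}\,\xi_{ji}\max\big(0,1-|2^{-j}t-i|\big).
$$

The sum includes the tent functions supported in $[0,L]$, and the $\xi_{ji}$ are independent and uniform on $[0,1]^2$. The steps are bounded because $\sum_j2^{-j/4}<\infty$.

Let $\mathcal F_s$ be generated by the coefficients, for both copies, whose tents begin before $s$. It determines both copies up to time $s$.

For $t\le L/2$ and $n=t-s\ge2$, choose $j$ with $n/4<2^j\le n/2$. The nearest tent of level $j$ is supported in $(s,L]$ and is at least $1/2$ at $t$. Its coefficient spreads the position at time $t$ uniformly over a square of side between $cn^{3/4}$ and $L$. Hence

$$
\mathbb E\big(2^{-d(t)}\,\big|\,\mathcal F_s\big)\le C(1+t-s)^{-3/2}.
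$$

The sum of these bounds over $t\ge s$ is at most a constant $C_3$. By ordering the times and conditioning successively, the $p$th moment of $\sum_{t\le L/2}2^{-d(t)}$ is at most $p!\,C_3^p$. The second half is treated by reversing time. The Cauchy-Schwarz inequality gives (D2) with $\eta_0=1/(4C_3)$. ∎

### 4. Routes that avoid bad cells

Fix constants $\ell_0$ and then $\ell$, both large compared with the step size of the guide. Group the slots into *stages* $t=0,\dots,L$ of $\ell$ slots each, so that $T=(L+1)\ell\tau$.

A *node* $(t,z)$ is *closed* if stage $t$ has a bad cell within distance $\ell_0$ of $z$, and open otherwise. Each node involves boundedly many cells, and each cell boundedly many nodes. Lemma 2 therefore holds for sets of closed nodes, with another arbitrarily small constant $\epsilon_1$.

We displace the guide in the direction $\mathbf e_1$, as in Lipschitz percolation [19]. A *chain* is a self-avoiding sequence of pairs $(t,i)$, with $0\le t\le L$ and height $i\ge0$, that starts at height zero. It has two kinds of moves:

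- up, from $(t,i)$ to $(t,i+1)$, allowed if the node $(t,g(t)+i\mathbf e_1)$ is closed;
- down, from $(t,i)$ to $(t\pm1,i-1)$.

Its *length* $u$ is the number of up moves. A chain of length $1\le u\le L$ uses $u$ distinct closed nodes and stays within $u$ stages of its endpoint. There are at most $27^u$ possible shapes ending at a given stage.

Let $q(t)$ be the greatest height that a chain reaches at stage $t$. Call $B$ *admissible* for $g$ if there is no chain of length $L$ and $q(0)=q(L)=0$. Then

$$
P(B\text{ is not admissible})\le(L+1)(27\epsilon_1)^L+2\sum_{u\ge1}(27\epsilon_1)^u\le\frac12 .\tag{D3}
$$

For admissible $B$, maximality gives $|q(t+1)-q(t)|\le1$, and the node at $z(t)=g(t)+q(t)\mathbf e_1$ is open. Set $z(L+1)=z(L)$. Let $\hat z(t)$ be $z(t)$ if that site is unexcited at the start of stage $t$, and $z(t)+\mathbf e_1$ otherwise.

During stage $t$, the excitations near $z(t)$ are static and isolated. We join $\hat z(t)$ to $\hat z(t+1)$ by a shortest lattice path, bypassing each excitation along the hexagon around it. Ties are broken by a fixed rule. We make one hop per slot and rest in the remaining slots.

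This defines a *route* through unexcited sites with good cells. It depends only on $g$, $B$ and the history of $m$. Its endpoints $x\in\{x_0,x_0+\mathbf e_1\}$ and $y\in\{y_0,y_0+\mathbf e_1\}$ depend only on the history of $m$. Let $P^\pm$ be the direct sum of $P^\pm_{xy}$ over these four choices.

### 5. Inserting a world line

Choosing the hop times turns a route into a world line $\Gamma$. Adding it to $\omega$ multiplies $w$ by $\prod_jr_j$, with one factor per slot:

$$
r_j=J(n+1)\ \prod\Big(1+\frac1{n'}\Big)\ \exp\Big[-\int_{\text{slot }j}\big(Un_{\Gamma(t)}(t)-\mu\big)dt\Big].
$$

The first factor belongs to the hop of $\Gamma$ and is absent for a rest. The product runs over the hops of $\omega$ out of the current site of $\Gamma$. The numbers $n,n'$ are the occupations of the departure sites in $\omega$ just before these hops.

Let $I_j(\omega)$ be the integral of $r_j$ over the hop time, or $r_j$ itself for a rest.

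Suppose that the sites of the step have reserve at least $n_0-1$, and add a second world line to $\omega$. Then $r_j$ is unchanged unless the two steps share a site. If they do,

$$
\log r_j\ \text{ and }\ \log I_j\ \text{ change by at most }\ \theta:=U\tau+2/n_0 .\tag{D4}
$$

Indeed, the first factor grows by at most $1+1/n_0$. The one new hop contributes at most the same factor. The exponent decreases by at most $U\tau$. Finally, the $i$th last hop out of a site has $n'\ge n_0-1+i$. The existing hops at each of the two sites therefore lower $r_j$ by a factor no smaller than

$$
\prod_{i\ge1}\big[1-(n_0+i)^{-2}\big]=\frac{n_0}{n_0+1}.
$$

Now draw $\omega$ from $P$, and discard it unless $B(\omega)$ is admissible. Insert a world line along its route, drawing each hop time with density $r_j/I_j$.

The insertion changes reserves and outgoing hop counts only in the cells from which a step starts. These cells are good, and neither quantity decreases. Thus *the insertion does not change $B$*, and the route can be read off from the new history $\omega'$.

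The resulting measure has the following density with respect to $P^+$:

$$
\phi_g(\omega')=\frac1{n_y(\omega'_T)}\sum_\Gamma\prod_j\frac1{I_j(\omega'-\Gamma)} .\tag{D5}
$$

The sum independently selects, in each hopping slot, one hop of $\omega'$ along the prescribed bond. The density vanishes unless $B(\omega')$ is admissible and its good cells remain good after the removal. That condition does not depend on which hops are selected. By (D3), $\int\phi_g\,dP^+\ge1/2$.

### 6. Second moment

Consider $\int\phi_g\phi_{g'}\,dP^+$ for two guides, and insert Eq. (D5). Let $O(B)$ be the number of slots in which the steps of the two routes share a site.

**Removing both lines.** If both routes use the same oriented bond in a slot, that bond has at least $n_0+1$ hops in $\omega'$. Their weights in (D5) differ by at most $e^{2\theta}$, as one sees by removing two of them and applying (D4). Requiring $\Gamma$ and $\Gamma'$ to select different hops thus costs at most a factor $1+e^{2\theta}/n_0\le e^\theta$ in that slot.

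We can then change variables to $\tilde\omega=\omega'-\Gamma-\Gamma'$ and the hop times. This history has reserves at least $n_0-1$ along both routes. Including the denominators from (D5), the weight becomes

$$
w(\tilde\omega)\prod_j\frac{r_j(\tilde\omega)}{I_j(\tilde\omega+\Gamma')}\,\frac{r'_j(\tilde\omega+\Gamma)}{I'_j(\tilde\omega+\Gamma)},
$$

where primes refer to the second route. By (D4), replacing $I_j(\tilde\omega+\Gamma')$ by $I_j(\tilde\omega)$ costs at most $e^{\theta O(B)}$ in total. The integrals over the hop times of $\Gamma'$, and then of $\Gamma$, now equal one.

The boundary factors are those of $P^-$, divided by $n_y(\omega'_T)(n_x(\tilde\omega_0)+1)\ge n_0^2$. Hence

$$
\int\phi_g\phi_{g'}\,dP^+\le\frac1{n_0^2}\int dP^-(\tilde\omega)\sum_Be^{2\theta O(B)} .\tag{D6}
$$

Here $B$ runs over the possible bad sets of $\omega'$. Each is admissible for both guides and is contained in $\tilde B=B(\tilde\omega)$. Since removing either line alone preserves $B$, the set $\tilde B\setminus B$ contains only cells from which both routes start a step.

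**Counting the sets $B$.** Let $u(t)$ be the greatest length below $L$ of a chain for $\tilde B$, along either guide, that ends at stage $t$. The heights $q(t),q'(t)$ computed from $B$ are at most $u(t)$. So the routes can share a site in stage $t$ only if $d(t)\le2\ell_0+u(t)$. If $u(t)=0$, they meet no cell of $\tilde B$ in that stage.

Consequently $\tilde B\setminus B$ is confined to the stages in

$$
\mathcal T=\{t:\ u(t)\ge\max(1,d(t)-2\ell_0)\}.
$$

Select $t_i\in\mathcal T$ greedily, in order of decreasing $u_i=u(t_i)$, so that the intervals $[t_i-u_i,t_i+u_i]$ are disjoint. The intervals $[t_i-2u_i,t_i+2u_i]$ then cover $\mathcal T$.

On the $i$th larger interval there are at most $(u_i+1)3^{4u_i}$ choices of $q$. Given $q$, there are boundedly many choices of $\tilde B\setminus B$ per stage. Therefore

$$
\sum_Be^{2\theta O(B)}\le\exp\big(2\theta\ell\,\#\{t:d(t)\le2\ell_0\}\big)\prod_iC^{u_i}.
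$$

The selected chains lie in disjoint time intervals, so they contain $\sum_iu_i$ distinct closed nodes. Sum over their positions, lengths and shapes, and apply Lemma 2. The integral on the right of (D6) is at most

$$
C\rho\,e^{2\theta\ell\,\#\{t:\,d(t)\le2\ell_0\}}\prod_t\Big[1+\sum_{u\ge\max(1,d(t)-2\ell_0)}(C\epsilon_1)^u\Big]\le C\rho\exp\Big(\eta_0\sum_t2^{-d(t)}\Big).
$$

The last step holds for large $C_0$, because $\theta$ and $\epsilon_1$ then tend to zero.

**Conclusion.** Let $\bar\phi=\mathbb E_g\phi_g$. Lemma 3 gives $\int\bar\phi^2dP^+\le C\rho/n_0^2$, while $\int\bar\phi\,dP^+\ge1/2$. By the Cauchy-Schwarz inequality, the total mass of $P^+$ satisfies

$$
\sum_{x\in\{x_0,x_0+\mathbf e_1\}}\ \sum_{y\in\{y_0,y_0+\mathbf e_1\}}\langle a_ye^{-T(H-E_0)}a_x^\dagger\rangle\ge\frac{n_0^2}{4C\rho}\ge c\rho .
$$

The time $T$ is the same for all $x_0,y_0$. Sum over these sites and put $\mathcal A=\sum_xa_x$. Since $H\ge E_0$ and $[\mathcal A,\mathcal A^\dagger]\le|\Lambda|$,

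$$
\langle\mathcal A^\dagger\mathcal A\rangle\ge\langle\mathcal Ae^{-T(H-E_0)}\mathcal A^\dagger\rangle-|\Lambda|\ge\frac c4\rho|\Lambda|^2-|\Lambda| .
$$

For large $L$ this is statement (ii). ∎

## References

[1] A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP **29**, 1107 (1969); G. V. Chester, Phys. Rev. A **2**, 256 (1970); A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[2] S. Wessel and M. Troyer, Phys. Rev. Lett. **95**, 127205 (2005); D. Heidarian and K. Damle, *ibid.* **95**, 127206 (2005); R. G. Melko *et al.*, *ibid.* **95**, 127207 (2005).

[3] A. Geißler, I. Vasić, and W. Hofstetter, arXiv:1509.06292.

[4] J. Panas, M. Barbier, A. Geißler, and W. Hofstetter, *Supersolid phases of Rydberg-excited bosons on a triangular lattice*, arXiv:1903.01912.

[5] M. Barbier *et al.*, arXiv:2109.04917.

[6] L. Homeier *et al.*, arXiv:2407.12752.

[7] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

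[8] C. Yin and A. Lucas, *Robust symmetry breaking in gapless quantum magnets*, arXiv:2603.13212.

[9] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988); M. Aizenman *et al.*, Phys. Rev. A **70**, 023612 (2004).

[10] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (24 September 2026), github.com/openai/math.

[11] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[12] OpenAI, *An atomic certificate for triangular-lattice universal optimality*, preprint (26 September 2026), github.com/openai/math.

[13] A. Mazel, I. Stuhl, and Y. Suhov, arXiv:1803.04041.

[14] I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab. **26**, 1198 (1998); O. Häggström and E. Mossel, *ibid.* **26**, 1212 (1998).

[15] E. Abbe, L. Massoulié, A. Montanari, A. Sly, and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018); C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).

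[16] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum* (Springer, Berlin, 1953).

[17] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[18] G. Matheron, *Random Sets and Integral Geometry* (Wiley, New York, 1975).

[19] N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd, and M. Scheutzow, Electron. Commun. Probab. **15**, 14 (2010).
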